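\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ud}{\underline{d}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Summands and independence of Conway knots]{The Conway knot generates a summand, and all generalised Conway knots have infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Conway knot generates a $\Z$-summand of the smooth concordance group, which answers a question of Donatone, Kegel, Lewark, and Tru\"ol. We also prove the conjecture of Golla and Pinz\'on-Caicedo that every non-trivial generalised Conway knot $C_{r,n}$ has infinite order. In fact, for each $r\ge 2$ the knots $C_{r,1},C_{r,2},\dots$ are linearly independent.
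\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is slice if it bounds a smooth disc in $B^4$, and knots modulo slice knots form the concordance group $\Con$ under connected sum. The generalised Conway knots $C_{r,n}$ are obtained by inserting $2n$ half-twists into the pretzel diagram $P(r+1,-r,-r-1,r)$; we recall the construction in Section~\ref{s:surgery}. The Conway knot is $C=C_{2,1}$. These knots have Alexander polynomial $1$ and are mutants of ribbon knots, which makes their classes in $\Con$ hard to study. As unoriented knots, $C_{-r-1,n}=C_{r,n}$, and $C_{r,-n}$ is the mirror of $C_{r,n}$. Moreover, $C_{r,n}$ is the unknot if $n=0$ or $r\in\{-2,-1,0,1\}$ (see~\cite{OSz-mutation}).

Piccirillo~\cite{Piccirillo} showed that $C$ is not slice. Donatone, Kegel, Lewark, and Tru\"ol~\cite{DKLT}, and independently Golla and Pinz\'on-Caicedo~\cite{GPC}, showed that it has infinite order. We strengthen their theorem in two directions.

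\begin{theorem}\label{t:summand}
The Conway knot generates a $\Z$-summand of $\Con$. More precisely, there is a homomorphism $\varphi\colon\Con\to\Z$ such that $\varphi(C_{2,n})=1$ for every $n\ge1$.
\end{theorem}

\begin{theorem}\label{t:independent}
For each $r\notin\{-2,-1,0,1\}$, the knots $C_{r,n}$ with $n\ge 1$ are linearly independent in $\Con$. In particular, every generalised Conway knot other than the unknot has infinite order.
\end{theorem}

Theorem~\ref{t:summand} answers~\cite[Question~5]{DKLT}. Theorem~\ref{t:independent} proves~\cite[Conjecture~1.4]{GPC}, from whose statement the unknots with $r=-2,-1,1$ have to be excluded. Both come from results about the cyclic branched covers $\Sigma_q(C_{r,n})$, which are integer homology spheres. We write $d$ for the Heegaard Floer correction term and $\Theta^3_\Q$ for the rational homology cobordism group.

\begin{theorem}\label{t:four}
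For every $n\ge1$ we have $d(\Sigma_4(C_{2,n}))=2$.
\end{theorem}

\begin{theorem}\label{t:large}
Let $r\ge2$ and $q\ge 3r+1$. The manifolds $\Sigma_q(C_{r,n})$ with $n\ge1$ are linearly independent in $\Theta^3_\Q$, and they satisfy
\[
d(\Sigma_q(C_{r,n}))\ge 2\Big\lfloor \frac{q}{3r+1}\Big\rfloor.
\]
\end{theorem}

We first deduce the statements about knots. Recall that if $q$ is a power of a prime $p$, then the $q$-fold branched cover of a concordance is a $\Z/p\Z$-homology cobordism between $\Z/p\Z$-homology spheres. Thus $\Sigma_q$ defines a homomorphism $\Con\to\Theta^3_\Q$, which does not depend on the string orientation.

\begin{proof}[Proof of Theorem~\ref{t:independent}]
By the symmetries above we may assume that $r\ge2$. Apply Theorem~\ref{t:large} with any prime power $q\ge3r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:summand}]
For a knot $K$, let $\mathfrak t$ be the unique spin structure on $\Sigma_4(K)$. The map $K\mapsto d(\Sigma_4(K),\mathfrak t)$ is a homomorphism $\Con\to\Q$~\cite{MO,Jabuka}. Let $W_K$ be the $4$-fold cover of $B^4$ branched over a pushed-in Seifert surface for $K$. It is simply connected and has even intersection form, so it is spin. Its signature $\s(W_K)$ is the sum of the Levine--Tristram signatures of $K$ at $i$, $-1$, and $-i$~\cite{Kauffman,Viro}. Hence $K\mapsto\s(W_K)$ is also a concordance homomorphism, and it vanishes when $\Delta_K=1$. Set
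\[
\varphi(K)=\tfrac12\, d(\Sigma_4(K),\mathfrak t)+\tfrac18\,\s(W_K).
\]
By Theorem~\ref{t:d}(3) below, $\varphi$ takes values in $\Z$. Theorem~\ref{t:four} gives $\varphi(C_{2,n})=1$, and therefore $\Con=\Z[C_{2,n}]\oplus\ker\varphi$.
\end{proof}

Theorems~\ref{t:four} and~\ref{t:large} share a topological first step, in which we describe a surgery link for $\Sigma_q(C_{r,n})$ for all $r$ and $q$ at once. When $q$ is large this link contains the Borromean rings. This gives a definite cobordism from the Poincar\'e sphere, and Theorem~\ref{t:large} follows. When $r=2$ and $q=4$, the link becomes trivial after one band is changed by a cobordism of genus two, and this bounds the correction term from above.

\subsection{Motivation and perspectives}
The closest earlier work is~\cite{GPC}, from which we take the strategy of lifting the unknotting curve to a branched cover and using the resulting definite cobordisms. It is shown there that $d(\Sigma_4(C_{2,n}))>0$ for $n\geq1$, so that each of these knots has infinite order; a second proof of the latter fact is in~\cite{DKLT}. The new part of Theorem~\ref{t:four} is thus the upper bound. The possibility that $d(\Sigma_4(C))=2$ is raised in~\cite[Remark~4.4]{GPC}, as a way of splitting $C$ off the subgroup of knots with trivial Alexander polynomial. The signature term in $\varphi$ is what extends the splitting to all of $\Con$ (compare~\cite{MO} for double covers). Theorem~\ref{t:large} also confirms the expectation of~\cite{GPC} that some $2^k$-fold cover of $C_{r,n}$ has non-zero correction term. For another recent proof that $C$ is not slice, see~\cite{Grlj}.

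That Borromean linking forces correction terms of surgeries to be non-zero is a theme of Gorsky, Lidman, Liu, and Moore~\cite{GLLM}, and it suggested which sublink to look for. Our independence argument follows the treatment of $1/n$-surgeries on a knot by Nozaki, Sato, and Taniguchi~\cite[Theorem~1.8]{NST}. Our upper bound is modelled on Rasmussen's genus bound for surgeries on knots~\cite{Rasmussen}, and relies on the twisted correction terms of Behrens and Golla~\cite{BG}.

Two natural questions are not settled here. We do not know whether the whole family $\{C_{r,n}\}_{r\ge2,\,n\ge1}$ is linearly independent, since our cobordisms only compare knots with the same $r$. Nor do we know whether $C_{r,n}$ generates a summand when $r\ge3$, although Theorem~\ref{t:large} shows that it is not infinitely divisible.

\subsection*{Computational resource disclosure}
Theorems~\ref{t:independent} and~\ref{t:large} depend on no computer calculation. The lower bound in Theorem~\ref{t:four}, which is needed for Theorem~\ref{t:summand}, is quoted from~\cite{GPC}, where it rests on a computer calculation of one $\tau$-invariant.

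\section{Surgery description for $\Sigma_q(C_{r,n})$}\label{s:surgery}

Fix $r\ge2$. Let $O$ be the usual diagram of the pretzel knot $P(r+1,-r)$, with two vertical columns. It is the closure of the $2$-braid $\s^{r+1}\s^{-r}$, so it is unknotted. Two arcs of $O$ join the columns along the unbounded region, and we call them the top and bottom arcs. Let $a$ be an arc in the unbounded region that goes from the top arc to the bottom arc. Let $O^*\cup a^*$ be a copy of $O\cup a$, translated to the right, with all crossings switched.

Summing $O$ and $O^*$ along their bottom arcs gives an unknot $C'$ whose columns are $r+1$, $-r$, $-r-1$, $r$. Let $c$ be an arc in the unbounded region of this diagram that joins the two top arcs. Let $D$ be a thin disc which contains $c$, is perpendicular to the plane of the diagram, and meets $C'$ transversely in $\partial c$. The curve $\gamma=\partial D$ has $\lk(\gamma,C')=0$. Surgery on $\gamma$ with coefficient $-1/n$ puts $2n$ half-twists between the top arcs, and turns $C'$ into the knot $C_{r,n}$ of~\cite[Figure~2]{GPC}.

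The goal of this section is the following.

\begin{proposition}\label{p:surgery}
For each $q\ge2$ there is a link $L_q=\gamma_0\cup\dots\cup\gamma_{q-1}$ in $S^3$, independent of $n$, with the following properties.
\begin{enumerate}
\item All pairwise linking numbers vanish, and $\Sigma_q(C_{r,n})$ is obtained by $-1/n$-surgery on every component.
\item Some sublink of $L_q$ is a split union of $\lfloor q/(3r+1)\rfloor$ copies of the Borromean rings.
\end{enumerate}
\end{proposition}

We will draw $D$ in coordinates in which $C'$ is the axis. The changes of coordinates are allowed to reverse orientation. This is harmless, since every property that we read off the resulting diagram is invariant under mirroring. Put
\[
T=r+\tfrac12,\qquad \eps=(-1)^r .
\]

\begin{lemma}\label{l:arc}
The exterior of $O$ can be identified with $D^2\times\R/\Z$ so that the circles $\{\zeta\}\times\R/\Z$ with $|\zeta|=1$ are meridians, and $a$ is the arc $\{(\zeta(s),s):0\le s\le T\}$, where
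\[
\zeta(s)=\Big(1-\frac sT\Big)\cos\pi s+i\,\frac sT\sin\pi s .
\]
\end{lemma}

\begin{proof}
Write $S^3=\partial(D^2\times D^2)$ with complex coordinates $(u,v)$, and let $V=\{|v|=1\}$. Draw the closed $2$-braid $O$ on $\partial V$, with axis $\{u=0\}$:
\[
O=\{(e^{i\theta},\pm e^{i\pi\phi(\theta)}):0\le\theta\le2\pi\},\qquad a=[-1,1]\times\{1\}.
\]
Here $\phi$ is piecewise linear with $\phi(0)=0$, $\phi(\pi)=r+1$, and $\phi(2\pi)=1$. Extend the function $e^{i\theta}\mapsto\theta/2\pi-\phi(\theta)$ to $g\colon D^2\to\R$, affine on $[-1,1]$. Then $g(1)=0$ and $g(-1)=-T$. After applying the homeomorphism $(u,v)\mapsto(\bar u,e^{-i\pi g(u)}\bar v)$ of $S^3$, we have
\[
O=\{u=v^2\},\qquad a=\{(1-2s/T,e^{i\pi s}):0\le s\le T\}.
\]

On $V$ set $w=u\bar v^2$. We have $w=1$ on $O$ and $|w|<1$ on the interior of $a$. So for small $\delta>0$ the solid torus $V_0=\{\re w\ge-1+\delta\}\subset V$ contains $O\cup a$. Define
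\[
\Phi\colon V_0\to V,\qquad \Phi(u,v)=\Big(\frac{v+u\bar v}2,\,v^2\Big)=\Big(v\,\frac{1+w}2,\,v^2\Big).
\]
This is an embedding because $\re(1+w)>0$. It sends the core $\{u=0\}$ to a closed $2$-braid with one half-twist, which is unknotted. Now consider the image of the $0$-framed parallel $\{u=\eta\}$, with $\eta>0$ small. Of the four vectors from a strand of the first braid to a strand of the second, two turn by $\pi$ and two by $-\pi$ as $v^2$ goes once around the circle. The two images therefore have linking number $0$. It follows that $\Phi$ extends to a homeomorphism of $S^3$.

The curve $\Phi(O)=\{(v,v^2)\}\subset\partial V$ can be pushed radially onto the core of the complementary solid torus, dragging the ends of $\Phi(a)$ along. Then $V$ becomes the exterior of $O$, with the stated meridians. Writing the second coordinate of $V$ as $e^{2\pi it}$, we find that $\Phi(a)$ is the stated arc.
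\end{proof}

We use the coordinates
\[
x=\eps\im\zeta-\re\zeta,\qquad y=\eps\im\zeta+\re\zeta .
\]
The path $\zeta(s)$ stays in the square $|x|,|y|\le1$ and meets its boundary only at the ends, so we can replace $D^2$ by this square. Along the path we have
\begin{equation}\label{e:symmetry}
x(0)=-1,\qquad x(T-s)=-x(s),\qquad y(T-s)=y(s).
\end{equation}
We draw diagrams by forgetting $y$, and we think of the last coordinate $t$ as time. In the infinite cyclic cover, $a$ lifts to strands $a_j$, $j\in\Z$. The strand $a_j$ enters from the left ($x=-1$) at time $j$ and leaves to the right ($x=1$) at time $j+T$. We call a crossing positive if the two strands turn anticlockwise about each other in the $\zeta$-plane.

\begin{lemma}\label{l:rule}
At each time $t\in\frac12\Z$, the strands of even index and those of odd index form two blocks, on opposite sides of $x=0$. Between two consecutive such times they trace the following braid.
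\begin{itemize}
\item If $\eps\sin2\pi t<0$, each block makes a negative half-twist, and the blocks do not cross.
\item If $\eps\sin2\pi t>0$, the blocks cross each other positively, with no crossings inside either block.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I_t$ be the segment from $\cos\pi t$ to $i\sin\pi t$. At time $t$ the strand $a_j$ is at the point of $(-1)^jI_t$ with parameter $\alpha=(t-j)/T$, so the order of the strands along each segment never changes. On $I_t$ we have
\[
x=\alpha\,\eps\sin\pi t-(1-\alpha)\cos\pi t,\qquad y=\alpha\,\eps\sin\pi t+(1-\alpha)\cos\pi t .
\]
No strand has $\alpha=1$ when $t\in\Z$, or $\alpha=0$ when $t\in\frac12+\Z$. This gives the first claim.

If $\eps\sin2\pi t<0$, then $x$ has constant sign on $I_t$. The direction of $I_t$ turns clockwise, passing once through that of the $y$-axis, and this produces the half-twists. If $\eps\sin2\pi t>0$, then $y$ has constant sign on $I_t$ and $x$ is strictly monotone along $I_t$. The sign of $x$ on $I_t$ is different at the two ends of the time interval, so one block passes in front of the other. It does so positively, because $I_t$ revolves anticlockwise about $0$.
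\end{proof}

\begin{example}\label{ex:two}
Let $r=2$. At time $j$ the strands present are $a_{j-1},a_{j-2},a_j$, from right to left. Number their positions $j-2,j-1,j$, and let $\s_i$ be the positive crossing of positions $i$ and $i+1$. The interval $[j,j+\frac12]$ contributes $\s_{j-2}\s_{j-1}$, and $[j+\frac12,j+1]$ contributes nothing. The whole diagram is therefore $\cdots\s_{j-1}^2\s_j^2\s_{j+1}^2\cdots$. In other words, $a_j$ first clasps $a_{j-1}$ and then clasps $a_{j+1}$, and there are no other crossings.
\end{example}

Changing $y$ near the ends of $a$, we now arrange that $y(0)=y(T)=0$. This can be done without affecting the diagram or~\eqref{e:symmetry}. We call a band \emph{flat} if it follows the blackboard framing.

\begin{lemma}\label{l:disc}
The exterior of $C'$ can be identified with $[-1,3]\times[-1,1]\times\R/\Z$ so that:
\begin{enumerate}
\item the diagram of $c$ is the diagram of $a$, followed by a translate of it with all crossings switched;
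\item $D$ is the union of a flat band along $c$ and of the two meridian discs of $C'$ bounded by $\{x=-1,\,y=0\}$ and $\{x=3,\,y=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exterior of $C'$ is the union of the exteriors of $O$ and $O^*$ along a meridional annulus, which we take to be $\{x=1\}$ in each. The unbounded region of $C'$ is a disc in $S^2$, so we may take $c=a\cup a^*$. The second exterior is a copy of the first with the opposite orientation, so the gluing map preserves the orientation of the annulus. It exchanges the two boundary circles, because the sum joins the left end of each bottom arc to the right end of the other. It also fixes the endpoint of $a$. These properties determine it up to isotopy fixing that point, so we may take it to be $(y,t)\mapsto(-y,2T-t)$.

We can therefore identify the second exterior with $\{1\le x\le3\}$ by $(x,y,t)\mapsto(2-x,-y,2T-t)$. By~\eqref{e:symmetry}, the arc $a^*$ becomes $\{(2+x(s),-y(s),T+s)\}$. This proves (1).

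The disc $D$ consists of the two meridian discs and some band along $c$. As $\lk(\gamma,C')=0$, this band differs from the flat one by an integer number $f$ of full twists. In the infinite cyclic cover, the crossings between any two lifts of $c$ cancel in pairs by (1). So consecutive lifts of $\gamma$ have linking number $\pm f$, and all other pairs have linking number $0$. The surgery formula for the Alexander polynomial~\cite[Section~7.C]{Rolfsen} gives $\Delta_{C_{r,1}}(z)=1\pm f(z-2+z^{-1})$. This polynomial is $1$, so $f=0$.
\end{proof}

The two meridian discs and the annulus $\{y=0\}$ form a sphere, on which we draw $D$. Its preimage $F_q$ in $\Sigma_q(C')=S^3$ is obtained by replacing $\R/\Z$ with $\R/q\Z$. Thus $F_q$ consists of two polar discs joined by $q$ flat bands $c_j$, $j\in\Z/q\Z$, where $c_j$ begins with $a_j$. We set $L_q=\partial F_q$, and we let $\gamma_j$ be the component that runs along $c_j$ and $c_{j+1}$. We use the same notation, with $j\in\Z$, in the infinite cyclic cover $[-1,3]\times[-1,1]\times\R\subset\R^3$.

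\begin{lemma}\label{l:borromean}
In the infinite cyclic cover, $\gamma_{-r}\cup\gamma_0\cup\gamma_{r-1}$ is the Borromean rings.
\end{lemma}

The proof is a short calculation with braids, which we give in Appendix~\ref{s:isotopies}.

\begin{proof}[Proof of Proposition~\ref{p:surgery}]
By Lemma~\ref{l:disc}, the bands of $F_q$ are flat, and each crossing in the first half of the diagram is matched by an opposite crossing of the same bands in the second half. Hence $\lk(\gamma_i,\gamma_j)=0$ for $i\ne j$. As in~\cite[Proposition~2.1]{GPC}, the Seifert longitude of $\gamma$ lifts to the push-off of $\gamma_i$ into $F_q$, whose linking number with $\gamma_i$ is $-\sum_{j\ne i}\lk(\gamma_i,\gamma_j)=0$. So the slope $-1/n$ lifts to the slope $-1/n$, which proves (1).

For (2), slide the second half of the diagram by $-T$ in the $t$-direction, and reconnect the two halves by parallel straight segments in a collar between them. Now $c_j$ lies in $j\le t\le j+T$, up to the width of the band. The link of Lemma~\ref{l:borromean} thus lies in $-r\le t\le 2r+\frac12$, a slab of height less than $3r+1$. Translating by multiples of $3r+1$, we find $\lfloor q/(3r+1)\rfloor$ copies of it in $L_q$ which lie in disjoint balls.
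\end{proof}

\section{Heegaard Floer and instanton Floer homology}\label{s:floer}

For integer homology spheres $Y$ and $Y'$, we write $Y\preceq Y'$ if there is a negative definite $4$-manifold $W$ with $\partial W=-Y\sqcup Y'$. We allow $b_2(W)=0$, so rational homology cobordisms are included. This relation is transitive and compatible with connected sums. Let $P=\Sigma(2,3,5)$ be the Poincar\'e sphere, oriented as the boundary of the negative definite $E_8$-plumbing. It is the result of $-1$-surgery on each component of the Borromean rings.

Correction terms are taken with coefficients in $\Z/2\Z$.

\begin{theorem}[Ozsv\'ath--Szab\'o~\cite{OSz-absolutely}]\label{t:d}
The correction term $d(Y,\mathfrak t)\in\Q$ of a spin$^c$ rational homology sphere has the following properties.
\begin{enumerate}
\item It is additive under connected sums and changes sign with the orientation, and $d(P)=2$.
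\item If $Y\preceq Y'$, then $d(Y)\le d(Y')$.
\item If $(Y,\mathfrak t)$ is the boundary of a spin $4$-manifold $W$, then $d(Y,\mathfrak t)+\s(W)/4\in2\Z$.
\end{enumerate}
\end{theorem}

The twisted correction term $\ud(M,\mathfrak t)$ extends $d$ to all closed, connected, oriented $3$-manifolds with a torsion spin$^c$ structure.

\begin{theorem}[{Behrens--Golla~\cite[Theorem~1.1, Section~3, Proposition~6.3]{BG}}]\label{t:twisted}
The invariant $\ud$ is additive under connected sums. If $(X,\mathfrak s)$ is a negative semidefinite spin$^c$ $4$-manifold with connected boundary $(M,\mathfrak t)$, and $\mathfrak t$ is torsion, then
\[
c_1^2(\mathfrak s)+b_2^-(X)\le4\,\ud(M,\mathfrak t)+2b_1(M).
\]
If $S$ is the closed orientable surface of genus two, then $\ud(S\times S^1)=-\frac12$ in the unique torsion spin$^c$ structure.
\end{theorem}

Finally, we need the invariant $r_0$ from filtered instanton homology. For an integer homology sphere $Y$ we write $\rho(Y)=r_0(-Y)\in(0,\infty]$.

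\begin{theorem}[{Nozaki--Sato--Taniguchi~\cite[Theorem~1.1, Corollary~1.4]{NST}}]\label{t:NST}
Let $Y$ and $Y'$ be integer homology spheres.
\begin{enumerate}
\item If $Y\preceq Y'$, then $\rho(Y')\le\rho(Y)$. The inequality is strict if the cobordism is simply connected and $\rho(Y)<\infty$.
\item $\rho(Y\#Y')\ge\min\{\rho(Y),\rho(Y')\}$.
\item $\rho(S^3)=\infty$ and $\rho(P)=1/120$.
\end{enumerate}
\end{theorem}

\section{Infinite order and linear independence}\label{s:independence}

Fix $r,q\ge2$ and write $Y_n=\Sigma_q(C_{r,n})$, so that $Y_0=S^3$. For $r=2$ and $q=4$, the following cobordisms appear in~\cite[Section~5]{GPC}.

\begin{proposition}\label{p:chain}
For each $n\ge0$ there is a simply connected negative definite cobordism from $Y_n$ to $Y_{n+1}$.
\end{proposition}

\begin{proof}
Let $\mu_j$ and $\lambda_j$ be the meridian and the Seifert longitude of $\gamma_j$. By Proposition~\ref{p:surgery}(1), $Y_n$ is obtained by $-1$-surgery on $n$ parallel copies of each $\lambda_j$, and all these curves have pairwise linking number zero. Attach a $-1$-framed $2$-handle along one more copy of each $\lambda_j$. This gives a cobordism from $Y_n$ to $Y_{n+1}$ with intersection form $\langle-1\rangle^{\oplus q}$. Its fundamental group is the quotient of $\pi_1(S^3\setminus L_q)$ by the relations $\mu_j=\lambda_j^n$ and $\lambda_j=1$. These kill all the meridians, so the group is trivial.
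\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Let $k=\lfloor q/(3r+1)\rfloor\ge1$. Surgery with coefficient $-1$ on the sublink of Proposition~\ref{p:surgery}(2) gives $\#^kP$. Attaching $-1$-framed handles along the other components of $L_q$ gives a cobordism to $Y_1$, which is negative definite because all linking numbers vanish. Also $S^3\preceq P$. Together with Proposition~\ref{p:chain}, this gives
\begin{equation}\label{e:chain}
S^3\preceq P\preceq\#^kP\preceq Y_1\preceq Y_2\preceq\cdots.
\end{equation}
Theorem~\ref{t:d} now shows that $d(Y_n)\ge2k$ for $n\geq 1$.

By Theorem~\ref{t:NST} and Proposition~\ref{p:chain},
\[
\tfrac1{120}\ge\rho(Y_1)>\rho(Y_2)>\cdots .
\]
Turning the cobordism from $S^3$ to $Y_n$ upside down shows that $-Y_n\preceq S^3$, so $\rho(-Y_n)=\infty$.

Suppose that the $Y_n$ satisfy a non-trivial relation in $\Theta^3_\Q$. Then for some $N,m\ge1$ the manifold $\#^mY_N$ is rationally homology cobordant to a connected sum $M$, possibly empty, of manifolds $\pm Y_n$ with $1\le n<N$. Since $S^3\preceq Y_N$, we get $Y_N\preceq\#^mY_N\preceq M$, and so $\rho(M)\le\rho(Y_N)$. But $\rho$ exceeds $\rho(Y_N)$ on $S^3$ and on each summand of $M$. This contradicts Theorem~\ref{t:NST}(2).
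\end{proof}

\begin{remark}
Infinite order alone needs no Floer homology. If $\#^mY_n$ bounded a rational homology ball for some $m,n\ge1$, then~\eqref{e:chain} would give $P\preceq Y_n\preceq\#^mY_n\preceq S^3$. Capping off with the $E_8$-plumbing and a ball would produce a closed definite $4$-manifold whose form has an $E_8$ summand, against Donaldson's theorem~\cite{Donaldson}. For the Conway knot this argument applies to the $7$-fold cover.
\end{remark}

\section{The $4$-fold covers of the knots $C_{2,n}$}\label{s:four}

In this section $r=2$ and $q=4$, and we write $F=F_4$. By Example~\ref{ex:two} and Lemma~\ref{l:disc}, the bands $c_j$ and $c_{j+1}$ form a positive clasp $A_j$ in the first half of the diagram and a negative clasp $A_j^{-1}$ in the second half, for each $j\in\Z/4\Z$. Along $c_j$ the clasps occur in the order
\[
A_{j-1},\quad A_j,\quad A_{j-1}^{-1},\quad A_j^{-1}.
\]
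In each half these orderings close up into a cycle, so the clasps are not arranged as a braid. We will break both cycles by moving a single band.

\begin{proposition}\label{p:genus-two}
There is a surface $F'$, obtained from $F$ by replacing $c_0$ with another flat band $c_0'$ with the same ends, such that:
\begin{enumerate}
\item $\partial F'$ is the unlink;
\item if $Z$ is the exterior of $F\setminus c_0$, then the cores of $c_0$ and $c_0'$ are related, relative to their ends, by a connected oriented cobordism of genus two in $Z\times[0,1]$, over which their framings extend.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the move that replaces the $3$-strand tangle $\s_1^2\s_2^2$ by $\s_2^2\s_1^2$. Choose either of the first two strands, and draw the clasp $\s_1^2$ as a finger of the chosen strand which hooks the other one. An oriented saddle on the chosen strand cuts the finger off, and leaves $\s_2^2$ together with a small meridian of the hooked strand. Slide this meridian along the hooked strand to the other side of $\s_2^2$, and rejoin it to the chosen strand by a second saddle. This realises the move by a genus-one cobordism of the chosen strand, while the other two strands stay fixed. The direction of projection is nowhere tangent to the cobordism, so the blackboard framing extends over it. The same holds for the mirror move.

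We apply the move twice, choosing the strand $c_0$ both times. In the first half of the diagram we exchange the order of $A_3$ and $A_0$ along $c_0$; the three strands are $c_3,c_0,c_1$. In the second half we exchange the order of $A_0^{-1}$ and $A_1^{-1}$ along $c_1$; the three strands are $c_0,c_1,c_2$. The resulting surface $F'$ satisfies (2).

Outside two balls around the polar discs, the bands of $F'$ form the framed braid
\[
A_0A_1A_2A_3\cdot A_1^{-1}A_2^{-1}A_3^{-1}A_0^{-1}
\]
in $S^2\times[0,1]$. Consider its image in the mapping class group of the sphere with four holes. Up to boundary twists, $A_j$ is the Dehn twist about the curve that encloses the adjacent holes $j$ and $j+1$. Boundary twists are central, and they cancel because each $A_j$ has total exponent zero. Since there are only four holes, the curves for $j$ and $j+2$ are isotopic. Writing $\tau_0$ and $\tau_1$ for the two twists, the mapping class is
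\[
\tau_0\tau_1\tau_0\tau_1\cdot\tau_1^{-1}\tau_0^{-1}\tau_1^{-1}\tau_0^{-1}=1 .
\]
Hence the bands can be straightened by a diffeomorphism of $S^2\times[0,1]$ that is the identity on the boundary. This carries $F'$ into the projection sphere, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
Let $Y=\Sigma_4(C_{2,n})$. Golla and Pinz\'on-Caicedo show that $d(\Sigma_4(C))>0$ \cite[proof of Theorem~1.2]{GPC}. Correction terms of integer homology spheres are even, so Proposition~\ref{p:chain} gives $d(Y)\ge2$. It remains to prove the opposite inequality.

The manifold $Y$ is $-1/n$-surgery on $\partial F$, while the same surgery on the unlink $\partial F'$ gives $S^3$. We first express both as surgeries on knots in a common $3$-manifold. Let $N$ and $N'$ be regular neighbourhoods of $F$ and $F'$. They are obtained from the closure of $S^3\setminus Z$ by adding $1$-handles $h,h'\subset Z$ along $c_0$ and $c_0'$. The framings of the bands identify $h$ with $h'$, and hence $(N,F)$ with $(N',F')$. If $H$ is the result of the surgery on $\partial F\subset N$, then
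\[
Y=(Z\setminus h)\cup H,\qquad S^3=(Z\setminus h')\cup H .
\]
Attach a $3$-dimensional $2$-handle to $H$ along the belt circle of $h$, and let $\kappa$ be its cocore. The boundary of the resulting manifold $H^+$ is identified with $\partial Z$, and we set $Q=Z\cup H^+$. The arc $\kappa$ closes up the cores of $h$ and $h'$ to knots $J,J'\subset Q$.

The exterior of $J$ in $Q$ is $Y$ cut open along the lateral annulus of $h$. Regluing this annulus is an integral surgery on $J$, whose framing is given by the band along $c_0$ and by a fixed framing along $\kappa$. In the same way $S^3$ is an integral surgery on $J'$, with the same framing along $\kappa$. Attaching $2$-handles to $Q\times[0,1]$ along $J'\times\{0\}$ and $J\times\{1\}$ thus gives a cobordism $W$ from $S^3$ to $Y$. The cobordism of Proposition~\ref{p:genus-two}(2), the strip $\kappa\times[0,1]$, and the cores of the two handles form a closed surface $S\subset W$ of genus two. Its normal bundle is trivial because the framings extend.

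Seen from $S^3$, the cobordism $W$ consists of two $2$-handles. So $H_2(W)=\Z^2$, with unimodular intersection form. The cocore of the handle attached along $J$, capped off with a Seifert surface in $Y$, meets $S$ once. The intersection form is therefore $\left[\begin{smallmatrix}0&1\\1&\ell\end{smallmatrix}\right]$ for some $\ell\in\Z$, in a basis whose first element is $[S]$. Let $X$ be the exterior of $S$ in $W$. The classes orthogonal to $[S]$ are its multiples, so the intersection form of $X$ vanishes. The class $\ell[S]$ is characteristic, and the corresponding spin$^c$ structure has $c_1=0$ on $X$.

Drill out two arcs from $X$ to connect its boundary, which becomes $Y\#(S\times S^1)$. This manifold has $b_1=5$, so Theorem~\ref{t:twisted} gives
\[
0\le4\Big(\!\pm d(Y)-\frac12\Big)+10 .
\]
Both signs occur, because $X$ is negative semidefinite with either orientation and $S\times S^1$ has an orientation-reversing diffeomorphism. Hence $d(Y)\le2$.
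\end{proof}

\appendix

\section{Isotopies}\label{s:isotopies}

Here we prove Lemma~\ref{l:borromean}. The link $\gamma_{-r}\cup\gamma_0\cup\gamma_{r-1}$ consists of six strands, which we label $1,\dots,6$, and which run along
\[
c_{-r},\quad c_{1-r},\quad c_0,\quad c_1,\quad c_{r-1},\quad c_r .
\]
They are joined in consecutive pairs at both ends. In the first half of the diagram, slide the entry points down the left side and the exit points up the right side. This turns the six strands into a pure braid $\beta$. We read $\beta$ in the direction of increasing $t$ and number positions from right to left. Strands that have already left occupy the first positions, and strands that have not yet entered occupy the last ones. By Lemma~\ref{l:disc}, the link is the plat closure of $\beta\bar\beta$, where the bar replaces each $\s_i$ by $\s_i^{-1}$ without changing the order of the letters.

For $r\ge3$, Lemma~\ref{l:rule} gives the following table. For each time interval it lists the strands present at the start, from right to left, and the contribution to $\beta$.
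\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ll|ll}
\text{time}&\multicolumn{2}{c|}{r\text{ odd}}&\multicolumn{2}{c}{r\text{ even}}\\ \hline
{[1-r,0]}&1,2&\s_1^{r-1}&1,2&\s_1^{r-1}\\
{[0,1]}&1,2,3&\s_2^{-1}&2,1,3&\s_1\s_2\\
{[1,\frac32]}&3,2,4&\s_2^{-1}&3,2,4&\s_2\s_3\\
{[\frac32,r-1]}&3,4&\s_3^{r-2}&4,3&\s_3^{r-3}\\
{[r-1,r]}&4,3,5&\s_4^{-1}\cdot\s_3\s_4&3,4,5&\s_3\s_4\cdot\s_3^{-1}\\
{[r,r+1]}&5,3,4,6&\s_3^{-1}\s_5^{-1}\cdot\s_4\s_5&5,4,3,6&\s_4\s_3\s_5\s_4\cdot\s_5^{-1}\\
{[r+1,2r-\frac12]}&6,4,5&\s_4^{-1}\cdot\s_5^{r-2}&6,4,5&\s_4\s_5\cdot\s_5^{r-2}
\end{array}
\]
For $r=2$, strands $4$ and $5$ are the two edges of the flat band $c_1$. By Example~\ref{ex:two}, $\beta$ is then obtained from $\s_1^2\s_2^2\s_3^2\s_4^2$ by doubling the fourth strand. Setting $e=2\lfloor r/2\rfloor$, we find in all cases that $\beta=\s_1^e\s_2^{2\eps}\,b$, where
\[
b=\begin{cases}
\s_3^{r-2}\s_4^{-1}\s_3\s_4\,\s_3^{-1}\s_5^{-1}\,\s_4\s_5\s_4^{-1}\s_5^{r-2}&\text{if $r$ is odd},\\
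\s_3^{r-1}\s_4\s_3^{-1}\s_4\,\s_3\s_5\,\s_4\s_5^{-1}\s_4\s_5^{r-1}&\text{if $r\ge4$ is even},\\
\s_3\s_4^2\,\s_3\s_5\,\s_4^2\s_5&\text{if $r=2$}.
\end{cases}
\]
We need two properties of $b$.
\begin{enumerate}
\item[(i)] It becomes a palindrome when $\s_5$ is identified with $\s_3$. So $\bar b$ and $b^{-1}$ agree after this identification.
\item[(ii)] We have $b=\s_3^e\s_4\s_3^{2\eps}\,w$ for some word $w$ in $\s_4$ and $\s_5$.
\end{enumerate}
The first is clear. The second follows from $\s_4^{-1}\s_3\s_4=\s_3\s_4\s_3^{-1}$ when $r$ is odd. When $r$ is even it follows from $\s_3^{-1}\s_4\s_3=\s_4\s_3\s_4^{-1}$ and $\s_4^2\s_3=\s_3\s_4\s_3^2\s_4^{-1}$.

Write $\sim$ for braids with isotopic plat closures. Powers of $\s_1$, $\s_3$, and $\s_5$ can be deleted at either end of a word. Moreover, a $4$-strand braid capped off at one end is a rational tangle, and the two outer generators act in the same way on its slope. By Conway's classification of rational tangles~\cite{Conway}, we may therefore interchange $\s_1$ and $\s_3$ anywhere in an initial subword in $\s_1,\s_2,\s_3$. Likewise we may interchange $\s_3$ and $\s_5$ anywhere in a final subword in $\s_3,\s_4,\s_5$. Since $w$ commutes with $\s_1$ and $\s_2$, properties (i) and (ii) give
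\begin{align*}
\beta\bar\beta&\sim\s_2^{2\eps}\,b\,\s_1^{-e}\s_2^{-2\eps}\,b^{-1}\\
&=\big(\s_2^{2\eps}\s_3^{e}\s_1^{-e}\big)\,\s_4\s_3^{2\eps}\s_2^{-2\eps}\s_3^{-2\eps}\s_4^{-1}\s_3^{-e}\\
&\sim\s_2^{2\eps}\,\s_4\s_3^{2\eps}\s_2^{-2\eps}\s_3^{-2\eps}\s_4^{-1}\\
&=(\s_4\s_5)\,\omega\,(\s_4\s_5)^{-1},\qquad\text{where }\omega=\s_2^{2\eps}\s_3^{2\eps}\s_2^{-2\eps}\s_3^{-2\eps}.
\end{align*}
The factors $(\s_4\s_5)^{\pm1}$ turn the caps at each end into planar arcs joining the positions $(1,2)$, $(3,6)$, and $(4,5)$. The link is thus the ordinary closure of the $3$-braid $\omega$ on positions $2,3,4$. Finally, the braid relation gives $\omega=(\s_2^{\eps}\s_3^{-\eps})^3$, whose closure is the Borromean rings. \qed

\end{document}
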